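\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of NLS ground states below the energy space]
{Stability of Ground States for the Subcritical NLS in $H^s$,
$0\le s<1$, under Localized Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground states of the $L^2$-subcritical nonlinear
Schr\"odinger equation are orbitally stable in $H^s$, $0\le s<1$,
uniformly for all time, among data for which $|x|^\sigma u_0$ is
bounded in $L^2$. Here $\sigma<1$, so both the energy and the variance
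may be infinite. Every dimension and every subcritical power is
allowed, and there is no spectral hypothesis. Under the same decay
condition, the $H^s$ norm of an arbitrarily large solution stays
bounded. For localized data this removes the polynomial loss in time
from the bounds of Colliander, Keel, Staffilani, Takaoka and Tao. The
proof combines the $I$-method for the pseudo-conformal energy with a
virial inequality which makes that energy almost monotone.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior for large times of rough solutions to
the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\tfrac12\Delta u=\mu|u|^{p-1}u,\qquad u(0)=u_0,\qquad x\in\R^d .
\end{equation}
Here $\mu=-1$ (focusing) or $\mu=1$ (defocusing), $d\ge1$, and the
power is always $L^2$-subcritical: $1<p<1+\frac4d$. The problem is
globally well-posed in $L^2$ (see \cite{T,C}). The mass
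$M(u)=\|u\|_2^2$ is conserved, and for $H^1$ data so is the energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2+\mu P(u),\qquad
P(u)=\tfrac2{p+1}\int|u|^{p+1}\,dx .
\]

The focusing equation has the standing wave $e^{it}Q$, where $Q$ is
the positive, radial, exponentially decaying solution of
$\frac12\Delta Q-Q+Q^p=0$. This solution is unique \cite{K}. Its
translates and phase rotations form the ground state cylinder
\[
\Sigma=\{e^{i\theta}Q(\cdot-x_0):\ \theta\in\R,\ x_0\in\R^d\},
\]
which is invariant under the flow.

Cazenave and Lions \cite{CL} and Weinstein \cite{W1,W2} proved that
$\Sigma$ is stable in $H^1$. Their arguments rest on the conservation
of energy. Colliander, Keel, Staffilani, Takaoka and Tao took up the
question of what survives in $H^s$ for $s<1$. For $d=1$, $p=3$ they
showed that the distance to $\Sigma$ grows at most polynomially in
time \cite{CKSTT1}. For general $d$ and $p$, and $s$ close to $1$,
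they showed that a solution which starts within $\delta$ of $\Sigma$
stays bounded in $H^s$ up to a time which is a negative power of
$\delta$ \cite{CKSTT2}. They pointed out that the conservation laws
give boundedness for all time when $s=0$ or $s=1$, with no evident way
to interpolate, and they left open both the case of small $s$ and the
estimation of the distance to $\Sigma$.

The case $d=1$, $p=3$ has since been settled by means of complete
integrability. Mizumachi and Pelinovsky \cite{MP} proved stability in
$L^2$. Uniform $H^s$ bounds are due to Koch and Tataru \cite{KT1} (see
also Killip, Visan and Zhang \cite{KVZ}), and stability in $H^s$ is
proved in \cite{KT2}. For other equations there is a large theory of
asymptotic stability, surveyed in \cite{CM}, which treats finite
energy perturbations and needs spectral information about the
linearized operator. We know of no earlier result which gives, for a
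non-integrable case of \eqref{nls}, stability for all time under
general perturbations of infinite energy, even compactly supported
ones.

We prove such a result for all $d$, $p$ and $s$, assuming only some
spatial decay of the data.

\begin{theorem}\label{main}
Let $\mu=-1$. There are $\sigma\in(0,1)$ and $c>0$, depending only on
$d$ and $p$, with the following property. Let $0\le s<1$, and suppose
that
\[
\delta=\dist_{H^s}(u_0,\Sigma)\le1,\qquad \||x|^\sigma u_0\|_2\le A .
\]
Then the solution of \eqref{nls} satisfies
\[
\sup_{t\in\R}\ \dist_{H^s}(u(t),\Sigma)\le C(d,p,s,A)\,\delta^{c(1-s)} .
\]
\end{theorem}

The perturbation need not be small in the weighted norm, and for $s=0$
it need not have any regularity. Our second result applies to data of
any size.

\begin{theorem}\label{bounded}
Let $\mu=\pm1$ and $0<s<1$, and let $\sigma$ be as above. If
$\|u_0\|_{H^s}+\||x|^\sigma u_0\|_2\le A$, then
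\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C(d,p,s,A).
\]
\end{theorem}

Our Lyapunov functional is the energy of
\[
\tilde u(t,x)=e^{-i|x|^2/2t}u(t,x).
\]
A wave of frequency $\xi$ which starts near the origin is found near
$t\xi$ at time $t$, so the quadratic phase removes its kinetic energy.
For data of finite variance, the pseudo-conformal law \cite{GV} reads
\begin{equation}\label{idea}
\frac d{dt}E(\tilde u)
=-\frac1t\Big(\|\nabla\tilde u\|_2^2+\mu\frac{d(p-1)}2P(u)\Big).
\end{equation}
There are two difficulties. The first is that $E(\tilde u)$ may be
infinite when $\sigma<1$. We deal with this by the $I$-method of
\cite{CKSTT1,CKSTT2}, and we prove the almost conservation law through
a high-low splitting in the manner of Bourgain \cite{B}. The cutoff
frequency grows with time, as in the work of Colliander and Rapha\"el
on blowup \cite{CR}. The pseudo-conformal transformation was used with
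fractional weights by Blue and Colliander \cite{BC}, and Shen and Wu
\cite{SW} used an almost conserved pseudo-conformal energy to prove
defocusing scattering.

The second difficulty is the main one. In the focusing case the right
side of \eqref{idea} has no sign, and $1/t$ is not integrable. We show
that the expression in parentheses is nonnegative on average, up to an
integrable error. For this we use a virial identity with a rapidly
oscillating weight, whose phase is chosen at each time by
minimization. Virial weights depending on $x/t$ are familiar from
$N$-body scattering \cite{G}. Weights adapted to the solution through
a different variational problem were recently used by Yang \cite{Y}
and Liu and Yang \cite{LY} to prove blowup, and Zhang \cite{Z} also
bounds the nonlinear term of a virial identity by localized Strichartz
estimates.

Some questions are not answered here. We do not treat data without
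decay, that is, $\sigma=0$. Our $\sigma$ is close to $1$, and we have
not tried to optimize it. We also do not know whether the power of
$\delta$ in Theorem~\ref{main} can be raised to $1$.

Section~\ref{s:setup} fixes notation and lists the known estimates that
we need. We then approach Theorem~\ref{main} in three passes.
Section~\ref{s:first} gives $L^2$ stability for polynomially long
times. Section~\ref{s:second} reaches all times, but only up to a
Galilean boost. Section~\ref{s:final} controls the boost and the high
frequencies, and so finishes the proof of both theorems.

\section{Notation and Basic Estimates}\label{s:setup}

Put
\[
r=p+1,\qquad b=\tfrac{d(p-1)}2,\qquad \gamma=2-b,
\]
so that $2<r<2+\frac4d$ and $0<b,\gamma<2$. The letter $c$ denotes a
positive exponent which depends only on $d$ and $p$ and may decrease
from line to line. Constants written as $C$, $O(\cdot)$, $\lesssim$ or
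$\sim$ may also depend on $s$, on $A$, and on the constants in the
hypotheses of the statement at hand. \emph{All solutions below, and
all functions to which $E$ or $E_N$ is applied, have mass $O(1)$.} The
Fourier transform is unitary, and $\|a\|_{C^j}$ is the largest of
$\|a\|_\infty,\dots,\|a^{(j)}\|_\infty$. Since $\bar u(-t)$ solves
\eqref{nls} whenever $u(t)$ does, we consider only $t\ge0$.

For $N\ge1$ we use the smoothing operator $I_N=(1-N^{-2}\Delta)^{-1}$
and the truncated kinetic energy
\begin{equation}\label{K}
\K_N(f)=\int\frac{N^2|\xi|^2}{N^2+|\xi|^2}|\hat f(\xi)|^2\,d\xi
=\min_{z\in H^1}\Big(\|\nabla z\|_2^2+N^2\|f-z\|_2^2\Big).
\end{equation}
The minimum is attained at $z=I_Nf$, as one sees by minimizing for each
$\xi$. The symbol in \eqref{K} increases with $N$ and is comparable to
$\min(|\xi|,N)^2$. By Plancherel's theorem,
\begin{equation}\label{high}
\|f-I_Nf\|_2\le N^{-1}\K_N(f)^{1/2},\qquad
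\|f-I_Nf\|_{H^{-1/2}}\le N^{-3/2}\K_N(f)^{1/2}.
\end{equation}
For a coupling constant $g\in[-1,1]$ the modified energy is
\[
E_N(f;g)=\tfrac12\K_N(f)+gP(I_Nf).
\]
We write $E_N(f)=E_N(f;\mu)$, and note that $E(I_Nf)\le E_N(f)$. We
will need to let the coupling depend on time, so we also consider
\begin{equation}\label{gnls}
iu_t+\tfrac12\Delta u=g(t)|u|^{p-1}u,\qquad g\in C^1,\quad -1\le g\le1 .
\end{equation}

The following known facts, and their stated consequences, are used
throughout.

\medskip\noindent(1) \emph{The Gagliardo--Nirenberg inequality.} On
$\R^d$, and also on a unit cube,
\begin{equation}\label{GN}
\|f\|_r^r\lesssim\|f\|_2^{r-b}\|f\|_{H^1}^b .
\end{equation}
Since $b<2$ and the mass is bounded, this gives
\begin{equation}\label{coer}
\tfrac14\K_N(f)-C\le E_N(f;g)\le\K_N(f)+C .
\end{equation}
It also shows that
\begin{equation}\label{Pdiff}
|P(f_1)-P(f_2)|\lesssim\Lambda^rN^{-c}\quad\text{if }\
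\|f_j\|_{H^1}\lesssim\Lambda,\ \ \|f_1-f_2\|_2\lesssim\Lambda/N .
\end{equation}

\medskip\noindent(2) \emph{Strichartz estimates and the local theory}
\cite[Chapters 2, 4 and 7]{C}. Let $J$ be an interval with $|J|\le2$,
let $t_0\in J$, and set
\[
\|w\|_{S(J)}=\|w\|_{L^\infty_tL^2_x(J\times\R^d)}+\|w\|_{L^r(J\times\R^d)} .
\]
The pair $(2r/b,r)$ is admissible and $2r/b>r$. Hence, by the
Strichartz estimates and H\"older's inequality in time, a solution of
$iw_t+\frac12\Delta w=G_1+G_2$ satisfies
\[
\|w\|_{S(J)}\lesssim\|w(t_0)\|_2+|J|^c\|G_1\|_{L^{r'}_{t,x}}
+\|G_2\|_{L^1_tL^2_x}.
\]
Suppose instead that $w\in C(J;L^2)$ has finite $S(J)$ norm and
\[
|iw_t+\tfrac12\Delta w|\lesssim|F|^{p-1}|w|+|G_1|+|G_2|,\qquad
\|F\|_{L^r(J\times\R^d)}\lesssim1 .
\]
Cutting $J$ into $O(1)$ short intervals, on which the first term can be
absorbed, we get
\begin{equation}\label{lin}
\|w\|_{S(J)}\lesssim\|w(t_0)\|_2+\|G_1\|_{L^{r'}_{t,x}}+\|G_2\|_{L^1_tL^2_x}.
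\end{equation}
Solutions $u,z$ of \eqref{gnls} conserve mass and obey the usual local
bounds
\begin{gather}
\|u\|_{S(J)}\lesssim1,\qquad
\|u-z\|_{S(J)}+\int_J|P(u)-P(z)|\,dt\lesssim\|u(t_0)-z(t_0)\|_2,
\label{lip}\\
\|\nabla z\|_{S(J)}\lesssim\|\nabla z(t_0)\|_2,\qquad
\|(x+it\nabla)z\|_{S(J)}\lesssim\|(x+it_0\nabla)z(t_0)\|_2 .
\label{pers}
\end{gather}
For $H^1$ solutions we have the energy identity
\begin{equation}\label{energy}
\frac d{dt}\Big(\tfrac12\|\nabla z\|_2^2+gP(z)\Big)=g'P(z).
\end{equation}

\medskip\noindent(3) \emph{Local smoothing} \cite{CS}. For every unit
cube $B$,
\begin{equation}\label{kato}
\|e^{it\Delta/2}f\|_{L^2([0,1]\times B)}\lesssim\|f\|_{H^{-1/2}} .
\end{equation}

\medskip\noindent(4) \emph{The variational characterization of
$\Sigma$} \cite{CL,K,W1,W2}. Let $\mu=-1$. Among $H^1$ functions with
$M(f)=M(Q)$, the energy is minimized exactly on $\Sigma$, every
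minimizing sequence approaches $\Sigma$ in $H^1$, and
$E(f)-E(Q)\gtrsim\dist_{H^1}(f,\Sigma)^2$ near $\Sigma$. The last
inequality therefore holds on bounded sets of such functions.
Multiplying $f$ by a constant to adjust its mass, we find that for all
$f$ with $\|f\|_{H^1}\lesssim1$,
\[
C^{-1}\dist_{H^1}(f,\Sigma)^2\le E(f)-E(Q)+C|M(f)-M(Q)| .
\]
(This is trivial when $|M(f)-M(Q)|\ge M(Q)/2$.) If $\K_N(f)\lesssim1$,
we may apply this to $I_Nf$ and use \eqref{high} to get
\begin{equation}\label{var}
C^{-1}\dist_{L^2}(f,\Sigma)^2\le E_N(f)-E(Q)+C|M(f)-M(Q)|+CN^{-1}.
\end{equation}
The Pohozaev identity $\|\nabla Q\|_2^2=bP(Q)$ gives
$E(Q)=-\frac\gamma2P(Q)$.

\medskip\noindent(5) \emph{The pseudo-conformal transformation and the
virial identity} \cite[Chapters 6 and 7]{C}. Let $z$ solve \eqref{nls},
and put $\tilde z=e^{-i|x|^2/2t}z$, so that
$t\|\nabla\tilde z\|_2=\|(x+it\nabla)z\|_2$. For $0<t\le T$, the
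function
\begin{equation}\label{pc}
Z(\tau,y)=(t/T)^{d/2}\,\tilde z(t,ty/T),\qquad\tau=T^2(1-1/t),
\end{equation}
solves \eqref{gnls} with $g=\mu(t/T)^\gamma$, and
$P(Z)=(t/T)^bP(z)$. Suppose that $\tilde z(t)\in H^1$ at one positive
time, and hence at all of them. Then \eqref{energy} becomes
\begin{equation}\label{pclaw}
-t\frac d{dt}E(\tilde z)=2E(\tilde z)-\mu\gamma P(z)
=\sum_{k=1}^d\int\Theta_k(\tilde z)\,dx,
\end{equation}
where
\[
\Theta_k(f)=|\partial_kf|^2+\mu\tfrac{p-1}{p+1}|f|^{p+1}.
\]
For a coordinate $k$ and a smooth $a:\R\to\R$ with
$\|a\|_{C^4}<\infty$, let
\[
V_a[z](t)=t\int a(x_k/t)|z(t,x)|^2\,dx .
\]
The localized virial identities for the $H^1$ solution $Z$, written in
the original variables, are
\begin{align}
V_a[z]'&=\int a(x_k/t)|z|^2\,dx
+\int a'(x_k/t)\im(\overline{\tilde z}\,\partial_k\tilde z)\,dx,
\label{V1}\\
V_a[z]''&=\frac1t\int a''(x_k/t)\Theta_k(\tilde z)\,dx
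-\frac1{4t^3}\int a^{(4)}(x_k/t)|z|^2\,dx .\label{V2}
\end{align}

\section{A First Pass: Polynomially Long Times}\label{s:first}

We begin with a version of Theorem~\ref{main} which needs no decay but
holds only for a finite time. The almost conservation law behind it
will be used again in both of the later sections.

\begin{prop}\label{prop1}
Let $\mu=-1$, $0<\delta\le1$ and $\dist_{L^2}(u_0,\Sigma)\le\delta$.
Then
\[
\dist_{L^2}(u(t),\Sigma)\lesssim\delta^c\qquad
\text{for }0\le t\le\delta^{-\alpha/2},
\]
where $\alpha$ is the exponent in the next lemma.
\end{prop}

\begin{lemma}\label{almost}
There is $\alpha=\alpha(d,p)\in(0,\frac12]$ with the following
property. Let $N\ge1$, and let $u$ solve \eqref{gnls} on $[0,L]$.
Assume that
\[
L\le N^\alpha,\qquad\K_N(u(0))\lesssim N^{2\alpha},\qquad|g'|\le2,
\qquad\int_0^L|g'|P(u)\,dt\lesssim1 .
\]
Then for $0\le t\le L$,
\begin{gather}
E_N(u(t);g(t))\le E_N(u(0);g(0))+\int_0^tg'P(u)\,dt'+CN^{-\alpha},
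\label{ac1}\\
\K_N(u(t))\lesssim1+\K_N(u(0)).\label{ac2}
\end{gather}
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $N=\delta^{-1/2}$, and pick $q\in\Sigma$ with
$\|u_0-q\|_2\le2\delta$. Testing \eqref{K} with $z=q$ gives
$\K_N(u_0)\le\|\nabla Q\|_2^2+4\delta$. Hence
$\|I_Nu_0\|_{H^1}\lesssim1$ and $\|I_Nu_0-q\|_2\lesssim N^{-1}$, and
\eqref{Pdiff} shows that $E_N(u_0)\le E(Q)+C\delta^c$.
Lemma~\ref{almost} with $g=-1$ now gives $\K_N(u(t))\lesssim1$ and
$E_N(u(t))\le E(Q)+C\delta^c$ for $t\le N^\alpha$. Since
$|M(u(t))-M(Q)|\lesssim\delta$, the result follows from \eqref{var}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{almost}]
We estimate one time step and then iterate.

\begin{claim}\label{step}
There are $C_0,c_0>0$, depending only on $d$ and $p$, such that the
following holds. Let $J=[t_0,t_1]\subset[0,L]$ with $|J|\le1$, and let
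$\K_N(u(t_0))\le\Lambda^2$ with $1\le\Lambda\le N$. Then
\[
E_N(u(t_1);g(t_1))\le E_N(u(t_0);g(t_0))+\int_Jg'P(u)\,dt
+C\Lambda^{C_0}N^{-c_0}.
\]
\end{claim}

\begin{proof}[Proof of the claim]
In this proof $C_0$ may increase from line to line. Let $z$ solve
\eqref{gnls} with $z(t_0)=I_Nu(t_0)$. Put $w=u-z$ and
$w_1=e^{i(t-t_0)\Delta/2}w(t_0)$. By \eqref{high}, \eqref{lip} and
\eqref{pers},
\begin{equation}\label{zw}
\|z\|_{L^\infty_tH^1_x}\lesssim\Lambda,\qquad
\|w\|_{S(J)}+\|w_1\|_{S(J)}\lesssim\frac\Lambda N,\qquad
\|w(t_0)\|_{H^{-1/2}}\le\frac\Lambda{N^{3/2}} .
\end{equation}
We will show that $w$ is nearly a free wave. The difference
$w_2=w-w_1$ vanishes at $t_0$ and satisfies
\[
|(i\partial_t+\tfrac12\Delta)w_2|
\lesssim|z|^{p-1}|w_2|+|z|^{p-1}|w_1|+|w|^p .
\]
So \eqref{lin} gives
\begin{equation}\label{w2}
\|w_2\|_{S(J)}\lesssim\big\||z|^{p-1}w_1\big\|_{L^{r'}(J\times\R^d)}
+(\Lambda/N)^p .
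\end{equation}

Tile $\R^d$ by unit cubes $B$. Let $\chi_B\ge0$ be translates of a fixed
bump function, with $\chi_B=1$ on $B$, and let
$m_B=\sup_{t\in J}\int\chi_B|z|^2\,dx$. Since
$\frac d{dt}\int\chi_B|z|^2=\int\nabla\chi_B\cdot\im(\bar z\nabla z)$,
we have $\sum_Bm_B\lesssim\Lambda$. Let $\Omega$ be the union of the
cubes with $m_B\ge N^{-1/2}$. There are $O(\Lambda N^{1/2})$ of them,
so by \eqref{kato} and \eqref{zw},
\[
\|w_1\|_{L^2(J\times\Omega)}\lesssim\Lambda^{3/2}N^{-5/4}.
\]
Interpolation with the Strichartz bound
$\|w_1\|_{L^{2+4/d}_{t,x}}\lesssim\Lambda/N$ gives
\[
\|w_1\|_{L^r(J\times\Omega)}\lesssim\Lambda^{3/2}N^{-1-c}.
\]
Outside $\Omega$ it is $z$ that is small. Indeed, by \eqref{GN} and
$b<2$,
\[
\int_{\R^d\setminus\Omega}|z(t)|^r\,dx
\lesssim\sum_{m_B<N^{-1/2}}\|z(t)\|_{L^2(B)}^{p-1}\|z(t)\|_{H^1(B)}^2
\lesssim N^{-(p-1)/4}\Lambda^2 .
\]
We use the inequality $\||z|^{p-1}w_1\|_{r'}\le\|z\|_r^{p-1}\|w_1\|_r$
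separately on $J\times\Omega$ and on its complement. Then \eqref{w2}
yields $\|w_2\|_{S(J)}\lesssim\Lambda^{C_0}N^{-1-c}$. The free flow is
unitary, so
\[
N^2\|w(t_1)\|_2^2\le N^2\|w(t_0)\|_2^2+C\Lambda^{C_0}N^{-c}.
\]

Now test \eqref{K} with $z(t_1)$:
\[
\K_N(u(t_1))\le\|\nabla z(t_1)\|_2^2+N^2\|w(t_1)\|_2^2\lesssim\Lambda^2 .
\]
In particular \eqref{Pdiff} applies to the pair $I_Nu(t_1)$, $z(t_1)$.
Up to an error $O(\Lambda^{C_0}N^{-c})$, the quantity
$E_N(u(t_1);g(t_1))$ is therefore at most
\[
\tfrac12\|\nabla z(t_1)\|_2^2+g(t_1)P(z(t_1))+\tfrac12N^2\|w(t_0)\|_2^2 .
\]
By \eqref{energy} and the choice of $z(t_0)$, this equals
$E_N(u(t_0);g(t_0))+\int_Jg'P(z)\,dt$. By \eqref{lip}, replacing $P(z)$
by $P(u)$ in the integral costs $O(\Lambda/N)$.
\end{proof}

Choose $\alpha=\min(\frac12,\frac{c_0}{2C_0+2})$ and
$\Lambda=N^{2\alpha}$, so that the error in Claim~\ref{step} is
$O(N^{-2\alpha})$. We may assume that $N$ is large, since otherwise
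every term in \eqref{ac1} and \eqref{ac2} is $O(1)$. Suppose that
$\K_N(u(j))\le\Lambda^2$ for all integers $0\le j<t$. Adding up at most
$2N^\alpha$ steps gives \eqref{ac1} at time $t$, and then \eqref{coer}
gives \eqref{ac2}. Thus $\K_N(u(t))\lesssim N^{2\alpha}$, and so
$\K_N(u(t))\le N^{4\alpha}=\Lambda^2$. The lemma follows by induction.
\end{proof}

\section{A Second Pass: All Times, up to a Boost}\label{s:second}

We now bring in the decay of the data. Fix
\begin{equation}\label{param}
\beta=\frac4\alpha\ge8,\qquad\sigma=1-\frac1{2\beta}.
\end{equation}
For the rest of the paper $u$ solves \eqref{nls} and
$\|u_0\|_2+\||x|^\sigma u_0\|_2\lesssim1$. Both signs of $\mu$ are
allowed unless we say otherwise. Define
\[
e(t)=\frac{\mu\gamma}{t^2}\int_0^tt'P(u(t'))\,dt' .
\]
If $xu_0\in L^2$, then $e(t)=E(\tilde u(t))-\|xu_0\|_2^2/2t^2$. The
advantage of $e$ is that it is defined for every $L^2$ solution. By the
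first bound in \eqref{lip}, for $t\ge1$ we have
\begin{equation}\label{e}
|e(t)|\lesssim1,\qquad -te'=2e-\mu\gamma P(u)\ \text{ a.e.},\qquad
\int_t^{t+1}|e'|\lesssim\frac1t .
\end{equation}
From now on $n$, with or without a subscript, denotes an integer.

\begin{prop}\label{prop2}
Let $\mu=-1$ and $\dist_{L^2}(u_0,\Sigma)\le\delta$, where $\delta>0$ is
small. Let $n_*=\lfloor\delta^{-\alpha/2}\rfloor$. For every $n\ge n_*$
we have $|e(n)-E(Q)|\lesssim\delta^c$, and there are $x_n\in\R^d$ and
$\vartheta_n\in\R$ such that
\begin{equation}\label{boost}
\big\|u(n)-e^{i\vartheta_n}e^{ix\cdot x_n/n}Q(x-x_n)\big\|_2\lesssim\delta^c .
\end{equation}
\end{prop}

The proof rests on two lemmas. The first says that $e$ dominates a
modified energy of $\tilde u$. The second says that $e$ is almost
nonincreasing.

\begin{lemma}\label{conf}
For real numbers $1\le T\le m$,
\begin{gather}
\K_{m^\beta}(\tilde u(T))\lesssim m/T,\label{conf1}\\
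E_{T^\beta}(\tilde u(T))\le e(T)+CT^{-c}.\label{conf2}
\end{gather}
\end{lemma}

\begin{lemma}\label{mono}
If $2\le n_1\le n_2$, then $e(n_2)\le e(n_1)+Cn_1^{-c}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Let $0\le n<n_*$. We compare $u$ with a standing wave on $[n,n+1]$,
using Proposition~\ref{prop1} and \eqref{lip}, and find that
$\int_n^{n+1}|P(u)-P(Q)|\,dt\lesssim\delta^c$. Hence
\[
e(n_*)=-\tfrac\gamma2P(Q)+O(\delta^c)=E(Q)+O(\delta^c).
\]
Now let $n\ge n_*$. By Lemma~\ref{mono}, $e(n)\le E(Q)+C\delta^c$. By
Lemma~\ref{conf} we may apply \eqref{var} to $\tilde u(n)$ with
$N=n^\beta$, and we get
\[
C^{-1}\dist_{L^2}(\tilde u(n),\Sigma)^2\le e(n)-E(Q)+C\delta^c .
\]
It follows that $|e(n)-E(Q)|\lesssim\delta^c$, and that $\tilde u(n)$ is
within $O(\delta^c)$ of some $e^{i\theta}Q(\cdot-x_n)$ in $L^2$. Finally,
\[
\frac{|x|^2}{2n}=-\frac{|x_n|^2}{2n}+\frac{x\cdot x_n}n+\frac{|x-x_n|^2}{2n},
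\]
and $\|(e^{i|x|^2/2n}-1)Q\|_2\lesssim1/n\lesssim\delta^c$. This gives
\eqref{boost}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conf}]
For $\lambda\ge1$, let $z$ solve \eqref{nls} with
$z(0)=1_{\{|x|\le\lambda\}}u_0$. Then
$\|xz(0)\|_2\lesssim\lambda^{1-\sigma}$ and
$\|u_0-z(0)\|_2\lesssim\lambda^{-\sigma}$. We test \eqref{K} with
$\tilde z(1)$ and use \eqref{lip} and \eqref{pers} to obtain
\[
\K_\lambda(\tilde u(1))\lesssim\lambda^{2-2\sigma}=\lambda^{1/\beta}.
\]
Let $N=m^\beta$, and let $U$ be the transform \eqref{pc} of $u$ for
$1\le t\le T$. It solves \eqref{gnls} on $[0,L]$, where
$L=T^2-T\le N^\alpha$, and $U(L)=\tilde u(T)$, $g(L)=\mu$. By scaling,
\[
\K_N(U(0))=T^{-2}\K_{NT}(\tilde u(1))\lesssim mT^{-3/2}\le N^{2\alpha}.
\]
Moreover $|dg/d\tau|=\gamma t^{\gamma+1}T^{-\gamma-2}\le2$. The function
$g$ is monotone, and
\[
\int_0^L\frac{dg}{d\tau}P(U)\,d\tau
=\frac{\mu\gamma}{T^2}\int_1^TtP(u)\,dt=e(T)+O(T^{-2})=O(1).
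\]
So Lemma~\ref{almost} applies to $U$, and \eqref{ac2} gives
\eqref{conf1}. If $m=T$, then $\K_N(U(0))\lesssim T^{-1/2}$. Since
$|g(0)|=T^{-\gamma}$, we get $E_N(U(0);g(0))=O(T^{-c})$, and
\eqref{ac1} gives \eqref{conf2}.
\end{proof}

To prove Lemma~\ref{mono} we want to use virial identities, for which
$u$ is too rough. We therefore approximate it on each interval
$J_n=[n-1,n+1]$, $n\ge2$, by the solution $z_n$ of \eqref{nls} with
$\tilde z_n(n)=I_{n^\beta}\tilde u(n)$. By \eqref{conf1}, \eqref{high},
\eqref{lip} and \eqref{pers},
\begin{equation}\label{shadow}
\|u-z_n\|_{S(J_n)}+\int_{J_n}|P(u)-P(z_n)|\,dt\lesssim n^{-\beta},\qquad
\sup_{t\in J_n}\|\tilde z_n(t)\|_{H^1}\lesssim1 .
\end{equation}
By \eqref{pclaw} and \eqref{e}, both $E(\tilde z_n)$ and $e$ vary by
$O(1/n)$ on $J_n$. So \eqref{conf2} gives
\begin{equation}\label{shadowE}
E(\tilde z_n(t))\le e(t)+Cn^{-c},\qquad t\in J_n .
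\end{equation}

We write $Df(n)=f(n+1)-f(n)$ and $D^2f(n)=Df(n)-Df(n-1)$. For $C^2$
functions, $D^2f(n)=\int\omega_nf''\,dt$, where
$\omega_n(t)=(1-|t-n|)_+$. Define
\[
\Pi_{n,k}(\varphi)=\int_{J_n}\omega_n(t)\int\varphi(x_k/t)\,
\Theta_k(\tilde z_n)\,dx\,\frac{dt}t .
\]
By \eqref{shadow}, $|\Pi_{n,k}(\varphi)|\lesssim\|\varphi\|_\infty/n$.
Abbreviate $V_a=V_a[u]$. On $J_n$ we have
$V_a-V_a[z_n]=O(n^{1-\beta}\|a\|_\infty)$, so \eqref{V1} and \eqref{V2}
give, for $n\ge2$,
\begin{gather}
|DV_a(n)|\lesssim\|a\|_{C^1},\label{D1}\\
D^2V_a(n)=\Pi_{n,k}(a'')
+O\big(n^{-3}\|a^{(4)}\|_\infty+n^{1-\beta}\|a\|_\infty\big).\label{D2}
\end{gather}

The central estimate of the paper is that $\Theta_k$ is nonnegative on
average, even in the focusing case.

\begin{lemma}\label{pos}
Let $\varphi:\R\to\R$ be smooth, with $\varphi\ge1$ and
$\|\varphi\|_{C^4}\le3$. For $1\le k\le d$ and $2\le n_1\le n_2$,
\[
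\sum_{n=n_1}^{n_2}\Pi_{n,k}(\varphi)\ge-Cn_1^{-c}.
\]
\end{lemma}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Lemma~\ref{mono}]
By \eqref{pclaw}, \eqref{shadow}, \eqref{shadowE} and \eqref{e},
\[
\sum_{k=1}^d\Pi_{n,k}(1)
=\int\omega_n\big(2E(\tilde z_n)-\mu\gamma P(z_n)\big)\frac{dt}t
\le-\int\omega_ne'\,dt+Cn^{-1-c}.
\]
The function $\sum_{n=n_1}^{n_2}\omega_n$ takes values in $[0,1]$,
equals $1$ on $[n_1,n_2]$, and vanishes outside $[n_1-1,n_2+1]$. Using
\eqref{e} on the two end intervals, we get
\begin{equation}\label{trace}
\sum_{k=1}^d\sum_{n=n_1}^{n_2}\Pi_{n,k}(1)\le e(n_1)-e(n_2)+Cn_1^{-c}.
\end{equation}
By Lemma~\ref{pos} the left side is at least $-Cn_1^{-c}$.
\end{proof}

We record a further consequence for the next section. By
Lemma~\ref{pos}, the upper bound \eqref{trace} holds for each $k$
separately. If $\|\psi\|_{C^4}\le1$, then Lemma~\ref{pos} with
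$\varphi=2\pm\psi$ gives
$|\sum_n\Pi_{n,k}(\psi)|\le2\sum_n\Pi_{n,k}(1)+Cn_1^{-c}$. Hence, for
every smooth $\psi$,
\begin{equation}\label{twosided}
\Big|\sum_{n=n_1}^{n_2}\Pi_{n,k}(\psi)\Big|
\lesssim\|\psi\|_{C^4}\big(|e(n_1)-e(n_2)|+n_1^{-c}\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{pos}]
Splitting the sum into dyadic blocks, we may assume that
$T=n_1\le n_2<2T$. We may also assume that $T$ is large. Put
$h=T^{-1/4}$.

Choose a smooth $1$-periodic function $\eta\ge0$, supported in
$\{y:\dist(y,\Z)\le h\}$, with $\int_0^1\eta=1$ and
$|\eta^{(j)}|\lesssim h^{-1-j}$ for $j\le2$. Let $\Gamma$ be the
$1$-periodic function of mean zero with $\Gamma''=1-\eta$. Then
$\|\Gamma\|_{C^1}\lesssim1$. For $\theta\in\R$ define
\[
a_\theta(y)=h^2\varphi(y)\,\Gamma(y/h-\theta),\qquad
\eta_\theta(y)=\eta(y/h-\theta).
\]
Uniformly in $\theta$,
\begin{equation}\label{atheta}
\|a_\theta\|_{C^1}\lesssim h,\qquad
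a_\theta''=\varphi-\varphi\eta_\theta+O(h),\qquad
\|a_\theta^{(4)}\|_\infty\lesssim h^{-5}.
\end{equation}
Thus $\varphi$ is nearly the second derivative of a small function,
except on the thin slabs where $\eta_\theta\ne0$. We position these
slabs by minimizing over $\theta$. Let
\[
W(n)=\min_\theta V_{a_\theta}(n).
\]
By periodicity the minimum is attained at some $\theta_n$. We have
$W(n\pm1)\le V_{a_{\theta_n}}(n\pm1)$, with equality at $n$, and so
$D^2W(n)\le D^2V_{a_{\theta_n}}(n)$. By \eqref{D2} and \eqref{atheta},
for $n_1\le n\le n_2$,
\begin{equation}\label{D2W}
D^2W(n)\le\Pi_{n,k}(\varphi)-\Pi_{n,k}(\varphi\eta_{\theta_n})+Ch/T .
\end{equation}
Here we used $T^{-3}h^{-5}=h^3/T$. Also, by \eqref{D1}, for all $n\ge2$,
\begin{equation}\label{DW}
|DW(n)|\le\sup_\theta|DV_{a_\theta}(n)|\lesssim h .
\end{equation}
Minimality has a second effect: it keeps the slabs away from the
solution.

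\begin{claim}\label{slab}
Let $n_1\le n\le n_2$, and let $G_n$ be the set of
$(t,x)\in J_n\times\R^d$ with $\dist(x_k/(th)-\theta_n,\Z)\le h$. Then
$\|z_n\|_{L^r(G_n)}\lesssim h^{1/2}$.
\end{claim}

\begin{proof}[Proof of the claim]
For every $y$,
\begin{align*}
\Gamma(y+6h)+\Gamma(y-6h)-2\Gamma(y)
&=36h^2-\int(6h-|\rho|)_+\,\eta(y+\rho)\,d\rho\\
&\le36h^2-3h\,1_{\{\dist(y,\Z)\le2h\}} .
\end{align*}
Indeed, if $\dist(y,\Z)\le2h$, then a whole bump of $\eta$ lies within
$3h$ of $y$. Take $y=x_k/(nh)-\theta_n$, multiply by
$\varphi(x_k/n)|u(n,x)|^2$, and integrate in $x$. The left side becomes
nonnegative, because $\theta_n$ is a minimizer. Since
$1\le\varphi\le3$, we conclude that
\begin{equation}\label{slabmass}
\int_{\{\dist(x_k/(nh)-\theta_n,\Z)\le2h\}}|u(n,x)|^2\,dx\le36hM(u).
\end{equation}

Let $\chi_0:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ where
$\dist(y,\Z)\le h$ and to $0$ where $\dist(y,\Z)\ge2h$, with
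$|\chi_0^{(j)}|\lesssim h^{-j}$ for $j\le2$. Put
$\chi(t,x)=\chi_0(x_k/(th)-\theta_n)$. On $J_n$ we have
$|\nabla\chi|+|\Delta\chi|\lesssim(Th^2)^{-1}=h^2$. Since
$\chi_t=-\frac xt\cdot\nabla\chi$,
\[
(i\partial_t+\tfrac12\Delta)(\chi z_n)=\mu|z_n|^{p-1}\chi z_n
+e^{i|x|^2/2t}\big(\nabla\chi\cdot\nabla\tilde z_n
+\tfrac12(\Delta\chi)\tilde z_n\big).
\]
By \eqref{shadow}, the last term is $O(h^2)$ in $L^1_tL^2_x$. By
\eqref{slabmass} and \eqref{shadow},
$\|(\chi z_n)(n)\|_2\lesssim h^{1/2}$. So \eqref{lin} gives
$\|\chi z_n\|_{S(J_n)}\lesssim h^{1/2}$, and $\chi=1$ on $G_n$.
\end{proof}

We have $\Theta_k(\tilde z_n)\ge-|z_n|^r$ and
$0\le\varphi\eta_{\theta_n}\lesssim h^{-1}$. Claim~\ref{slab} therefore
gives
\[
-\Pi_{n,k}(\varphi\eta_{\theta_n})\le\frac C{Th}\,h^{r/2}
=\frac CT\,h^{(p-1)/2}.
\]
Insert this into \eqref{D2W} and sum over the at most $T$ values of
$n$. The left side telescopes to $DW(n_2)-DW(n_1-1)$, which is $O(h)$
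by \eqref{DW}. Hence
\[
\sum_{n=n_1}^{n_2}\Pi_{n,k}(\varphi)\ge-C\big(h+h^{(p-1)/2}\big)\ge-CT^{-c}.
\qedhere
\]
\end{proof}

\section{Completing the Proof of the Main Theorems}\label{s:final}

Proposition~\ref{prop2} falls short of Theorem~\ref{main} in two ways:
the velocity $x_n/n$ is not yet known to be small, and the distance is
measured only in $L^2$. Both points concern the distribution of the
mass with respect to $x/t$, which we measure by
\[
X_R(t)=\int\min(|x|/t,R)^2\,|u(t,x)|^2\,dx,\qquad R\ge1 .
\]
We need two more lemmas.

\begin{lemma}\label{vel}
For $R\ge1$ and $2\le n_1\le n_2$,
\[
X_R(n_2)\lesssim X_R(n_1)+X_R(n_1)^{1/2}
+\sup_{n\ge n_1}|e(n)-e(n_1)|+n_1^{-c}+R^2n_1^{2-\beta}.
\]
\end{lemma}

\begin{lemma}\label{tail}
Let $0<s<1$ and $\|u_0\|_{H^s}\lesssim1$. For all $R\ge1$ and $t\ge0$,
\[
\K_R(u(t))\lesssim\K_R(u_0)+R^{1-s}.
\]
\end{lemma}

We take these for granted while we prove the theorems, with $\sigma$ as
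in \eqref{param}.

\begin{proof}[Proof of Theorem~\ref{bounded}]
For $R_0\ge1$ put
\[
\|f\|_{s,R_0}^2=\int\min\big(|\xi|^{2s},R_0^{2s-2}|\xi|^2\big)|\hat f|^2\,d\xi
\ \sim\sum_{R=2^jR_0,\ j\ge0}R^{2s-2}\K_R(f).
\]
The equivalence follows by summing two geometric series, since $0<s<1$.
Lemma~\ref{tail} then gives
\begin{equation}\label{tails}
\|u(t)\|_{s,R_0}\lesssim\|u_0\|_{s,R_0}+R_0^{(s-1)/2}.
\end{equation}
Take $R_0=1$ and use the conservation of mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\delta=0$, then $u$ is a standing wave. By the conservation of mass
and Theorem~\ref{bounded}, we may therefore assume that $\delta$ is
positive and small.

We first estimate the distance in $L^2$. Proposition~\ref{prop1} covers
$t\le n_*$, and by \eqref{lip} it remains to consider integer times
$n\ge n_*$. Observe that
\begin{equation}\label{gal}
\dist_{L^2}(e^{ix\cdot\xi}Q,\Sigma)\sim\min(|\xi|,1).
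\end{equation}
The upper bound is clear. For the lower bound, the distance is at least
$\rho(\xi)=\||\hat Q|(\cdot-\xi)-|\hat Q|\|_2$. We have
$\rho(\xi)\ge\|Q\|_2$ for large $|\xi|$, and $\rho(j\xi)\le j\rho(\xi)$
for positive integers $j$. This proves \eqref{gal}.

Let $x_n$ be as in Proposition~\ref{prop2}, and put
$\lambda_n=\min(|x_n|/n,1)$. Since
$|\min(|x|/n,1)-\lambda_n|\le|x-x_n|/n$, it follows from \eqref{boost}
that
\[
X_1(n)^{1/2}=\lambda_n\|Q\|_2+O(\delta^c),\qquad n\ge n_* .
\]
At time $n_*$, Proposition~\ref{prop1}, \eqref{boost} and \eqref{gal}
give $\lambda_{n_*}\lesssim\delta^c$, and so $X_1(n_*)\lesssim\delta^c$.
Proposition~\ref{prop2} also shows that
$\sup_{n\ge n_*}|e(n)-e(n_*)|\lesssim\delta^c$. By Lemma~\ref{vel} with
$R=1$, we get $X_1(n)\lesssim\delta^c$, and hence
$\lambda_n\lesssim\delta^c$, for all $n\ge n_*$. Going back to
\eqref{boost} and \eqref{gal}, we conclude that
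\[
\sup_{t\ge0}\dist_{L^2}(u(t),\Sigma)\lesssim\delta^{c_1}
\]
for some $c_1=c_1(d,p)\in(0,1]$. This is the case $s=0$.

Now let $0<s<1$. Every $q\in\Sigma$ satisfies
$\|q\|_{s,R_0}\lesssim R_0^{s-1}$, and so
$\|u_0\|_{s,R_0}\lesssim\delta+R_0^{s-1}$. Given $t$, choose
$q\in\Sigma$ with $\|u(t)-q\|_2\lesssim\delta^{c_1}$. Splitting at
frequency $R_0$ and using \eqref{tails}, we obtain
\begin{align*}
\|u(t)-q\|_{H^s}
&\lesssim R_0^s\|u(t)-q\|_2+\|u(t)\|_{s,R_0}+\|q\|_{s,R_0}\\
&\lesssim R_0^s\delta^{c_1}+\delta+R_0^{(s-1)/2}.
\end{align*}
With $R_0=\delta^{-c_1}$ this is $O(\delta^{c_1(1-s)/2})$.
\end{proof}

We turn to the two lemmas. In both proofs we use the weight
\[
a(y)=\frac{R^2y^2}{R^2+y^2}\sim\min(|y|,R)^2 .
\]
Uniformly for $R\ge1$, it satisfies $\|a\|_\infty=R^2$,
$|a'|\lesssim a^{1/2}$ and $\|a''\|_{C^4}\lesssim1$. The sum of
$V_a(t)/t$ over the coordinates $k=1,\dots,d$ is comparable to
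$X_R(t)$.

\begin{proof}[Proof of Lemma~\ref{vel}]
Let $Y$ be the right side of the desired inequality, and fix $k$. We
first bound the initial slope $DV_a(n_1)$. Write $z=z_{n_1}$. By
\eqref{V2} and \eqref{shadow}, $V_a[z]''=O(1/n_1)$ on $J_{n_1}$, so
\[
DV_a(n_1)=V_a[z]'(n_1)+O\big(n_1^{-1}+R^2n_1^{1-\beta}\big).
\]
By \eqref{V1} and the Cauchy--Schwarz inequality,
$|V_a[z]'(n_1)|\lesssim H+H^{1/2}$, where
\[
H=\int a(x_k/n_1)|z(n_1,x)|^2\,dx\lesssim X_R(n_1)+R^2n_1^{-2\beta}.
\]
Thus $|DV_a(n_1)|\lesssim Y$. For $n>n_1$, \eqref{D2} gives
\[
DV_a(n)-DV_a(n_1)=\sum_{j=n_1+1}^n\Pi_{j,k}(a'')
+O\big(n_1^{-2}+R^2n_1^{2-\beta}\big),
\]
which is $O(Y)$ by \eqref{twosided}. So every slope $DV_a(n)$,
$n\ge n_1$, is $O(Y)$, and
\[
\frac{V_a(n_2)}{n_2}
=\frac1{n_2}\Big(V_a(n_1)+\sum_{n=n_1}^{n_2-1}DV_a(n)\Big)\lesssim Y .
\]
Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tail}]
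We first relate frequency to position.

\begin{claim}\label{compare}
For $t\ge1$ and $R\ge1$,
\begin{align*}
\K_R(u(t))&\lesssim X_R(t)+\K_R(\tilde u(t))+1,\\
X_R(t)&\lesssim\K_R(u(t))+\K_R(\tilde u(t))+1 .
\end{align*}
\end{claim}

\begin{proof}[Proof of the claim]
Let $y\in\R^d$ and $\phi=x\cdot y/t+|y|^2/2t$. At time $t$,
\[
e^{-i|x|^2/2t}\big(u(x+y)-u(x)\big)
=e^{i\phi}\big(\tilde u(x+y)-\tilde u(x)\big)+(e^{i\phi}-1)\tilde u(x).
\]
Hence
\[
\Big|\,\|u(\cdot+y)-u\|_2-\|(e^{ix\cdot y/t}-1)u\|_2\Big|
\le\|\tilde u(\cdot+y)-\tilde u\|_2+C|y|^2 .
\]
The average of $R^2|e^{i\xi\cdot y}-1|^2$ over the ball $|y|\le1/R$ is
comparable to $\min(|\xi|,R)^2$. So the mean squares over this ball of
the three norms above, multiplied by $R^2$, are comparable to
$\K_R(u)$, $X_R$ and $\K_R(\tilde u)$ respectively.
\end{proof}

If $|t-t'|\le2$, then $\K_R(u(t'))\lesssim\K_R(u(t))$. To see this, test
\eqref{K} with the solution which equals $I_Ru(t)$ at time $t$, and use
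\eqref{lip} and \eqref{pers}. It is therefore enough to consider integer
times $n\ge2$. Since $\K_R(u)\le R^2M(u)$, we may assume that $R$ is
large. Put $n_0=\lfloor R^\alpha\rfloor$. Then $n_0^2\le R$ and
$n_0^\beta\sim R^4$, so that $R\le n_0^\beta$ and
$R^2n_0^{2-\beta}\lesssim1$.

Let $n\ge n_0$. Then $\K_R(\tilde u(n))\lesssim1$ by \eqref{conf1}, and
$X_R(n)\lesssim X_R(n_0)+1$ by Lemma~\ref{vel} and \eqref{e}.
Claim~\ref{compare} gives
\[
\K_R(u(n))\lesssim\K_R(u(n_0))+1 .
\]
We are left with the times $2\le n\le n_0$, for which we distinguish two
cases.

\begin{enumerate}
\item Suppose that $s\ge1-\alpha$. Then
$\K_R(u_0)\lesssim R^{2-2s}\le R^{2\alpha}$. Lemma~\ref{almost} with
$N=R$ and $g=\mu$ gives $\K_R(u(n))\lesssim\K_R(u_0)+1$.

\item Suppose that $s<1-\alpha$. Let $N=n_0^\beta$. By \eqref{conf1},
\[
\K_R(\tilde u(n))\le\K_N(\tilde u(n))\lesssim n_0/n .
\]
Let $z$ solve \eqref{nls} with $\tilde z(n)=I_N\tilde u(n)$. By
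\eqref{high}, \eqref{lip} and \eqref{pers}, on $J_n$ we have
$\|\tilde z\|_{H^1}^2\lesssim n_0/n$ and
$\|u-z\|_2\lesssim n_0^{1/2-\beta}$. So \eqref{V2} and \eqref{GN} give
\[
|D^2V_a(n)|\lesssim\frac{n_0}{n^2}+R^2n_0^{3/2-\beta}
\lesssim\frac{n_0}{n^2},\qquad2\le n\le n_0 .
\]
Since $DV_a(1)\le V_a(2)$, it follows that $DV_a(n)\le V_a(2)+Cn_0$ in
this range. Summing once more, we get $X_R(n)\lesssim X_R(2)+n_0$. By
Claim~\ref{compare},
\[
\K_R(u(n))\lesssim\K_R(u(2))+n_0\lesssim\K_R(u_0)+R^\alpha,
\]
and $R^\alpha\le R^{1-s}$.
\end{enumerate}

This proves the lemma, and with it Theorems~\ref{main}
and~\ref{bounded}.
\end{proof}

\begin{thebibliography}{CKSTT2}

\bibitem[BC]{BC} P.~Blue and J.~Colliander, \emph{Global well-posedness
in Sobolev space implies global existence for weighted $L^2$ initial
data for $L^2$-critical NLS}, Commun. Pure Appl. Anal. \textbf{5}
(2006), 691--708.

\bibitem[B]{B} J.~Bourgain, \emph{Refinements of Strichartz' inequality
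and applications to 2D-NLS with critical nonlinearity}, Internat. Math.
Res. Notices (1998), no.~5, 253--283.

\bibitem[C]{C} T.~Cazenave, \emph{Semilinear Schr\"odinger equations},
Courant Lecture Notes in Mathematics, vol.~10, Amer. Math. Soc., 2003.

\bibitem[CL]{CL} T.~Cazenave and P.-L.~Lions, \emph{Orbital stability of
standing waves for some nonlinear Schr\"odinger equations}, Comm. Math.
Phys. \textbf{85} (1982), 549--561.

\bibitem[CKSTT1]{CKSTT1} J.~Colliander, M.~Keel, G.~Staffilani,
H.~Takaoka and T.~Tao, \emph{Polynomial upper bounds for the orbital
instability of the 1D cubic NLS below the energy norm}, Discrete
Contin. Dyn. Syst. \textbf{9} (2003), 31--54.

\bibitem[CKSTT2]{CKSTT2} J.~Colliander, M.~Keel, G.~Staffilani,
H.~Takaoka and T.~Tao, \emph{Polynomial upper bounds for the
instability of the nonlinear Schr\"odinger equation below the energy
norm}, Commun. Pure Appl. Anal. \textbf{2} (2003), 33--50;
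arXiv:math/0212113.

\bibitem[CR]{CR} J.~Colliander and P.~Rapha\"el, \emph{Rough blowup
solutions to the $L^2$ critical NLS}, Math. Ann. \textbf{345} (2009),
307--366.

\bibitem[CS]{CS} P.~Constantin and J.-C.~Saut, \emph{Local smoothing
properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1}
(1988), 413--439.

\bibitem[CM]{CM} S.~Cuccagna and M.~Maeda, \emph{A survey on asymptotic
stability of ground states of nonlinear Schr\"odinger equations II},
Discrete Contin. Dyn. Syst. Ser. S \textbf{14} (2021), 1693--1716.

\bibitem[GV]{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear
Schr\"odinger equations. II. Scattering theory, general case}, J. Funct.
Anal. \textbf{32} (1979), 33--71.

\bibitem[G]{G} G.~M.~Graf, \emph{Asymptotic completeness for $N$-body
short-range quantum systems: a new proof}, Comm. Math. Phys.
\textbf{132} (1990), 73--101.

\bibitem[KVZ]{KVZ} R.~Killip, M.~Visan and X.~Zhang, \emph{Low
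regularity conservation laws for integrable PDE}, Geom. Funct. Anal.
\textbf{28} (2018), 1062--1090.

\bibitem[KT1]{KT1} H.~Koch and D.~Tataru, \emph{Conserved energies for
the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math.
J. \textbf{167} (2018), 3207--3313.

\bibitem[KT2]{KT2} H.~Koch and D.~Tataru, \emph{Multisolitons for the
cubic NLS in 1-d and their stability}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{140} (2024), 155--270.

\bibitem[K]{K} M.~K.~Kwong, \emph{Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105}
(1989), 243--266.

\bibitem[LY]{LY} B.~Liu and B.~Yang, \emph{Finite-time blowup for
focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$},
arXiv:2612.14554.

\bibitem[MP]{MP} T.~Mizumachi and D.~Pelinovsky, \emph{B\"acklund
transformation and $L^2$-stability of NLS solitons}, Int. Math. Res.
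Not. (2012), no.~9, 2034--2067.

\bibitem[SW]{SW} J.~Shen and Y.~Wu, \emph{Scattering for defocusing mass
sub-critical NLS}, arXiv:2310.14688.

\bibitem[T]{T} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear
Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac.
\textbf{30} (1987), 115--125.

\bibitem[W1]{W1} M.~I.~Weinstein, \emph{Modulational stability of ground
states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{16} (1985), 472--491.

\bibitem[W2]{W2} M.~I.~Weinstein, \emph{Lyapunov stability of ground
states of nonlinear dispersive evolution equations}, Comm. Pure Appl.
Math. \textbf{39} (1986), 51--67.

\bibitem[Y]{Y} B.~Yang, \emph{Finite-time blowup for the 3D focusing
cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\bibitem[Z]{Z} L.~Zhang, \emph{Mass decomposition at finite-time blow-up
for the focusing mass-critical nonlinear Schr\"odinger equation},
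arXiv:2612.14629.

\end{thebibliography}

\end{document}
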